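\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newcommand{\cut}{\mathrm{cut}}

\title{A short proof of the read-once lower bound for CNFs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
Razgon proved that non-deterministic read-once branching programs ({\sc nrobp}s) need size
$n^{\Omega(k)}$ to represent certain monotone 2-{\sc cnf}s of primal treewidth at most $k$.
We give a short, self-contained proof of this theorem. Earlier proofs bound a width parameter
by an induction that searches each ordering of the variables for a good prefix. We fix the place
of the cut in advance and show by a parity argument that every cut at that place is large.
The proof needs neither matchings nor a normal form for the program.

The quasi-polynomial separation of {\sc nrobp}s from decision-{\sc dnnf}s follows as a special case.
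\end{abstract}

\section{Introduction}
\subsection{Statement of results and motivation}
Every {\sc cnf} with $n$ variables and primal treewidth $k$ has an ordered binary decision
diagram of size $n^{O(k)}$ \cite{FPV}. Razgon \cite{RazIPEC,Raz} showed that the exponent has to
grow linearly with $k$, even for the far stronger model of non-deterministic (syntactic) read-once
branching programs ({\sc nrobp}s). He deduced that the quasi-polynomial simulation of
decision-{\sc dnnf}s by read-once branching programs ({\sc robp}s), due to Beame et al.\ \cite{Beame},
is essentially optimal.

This paper gives a simpler proof of Razgon's lower bound (Theorem \ref{main}). The proof covers
every $k \geq 1$, uses monotone 2-{\sc cnf}s in which each variable occurs at most four times, and
relies on no external result.

The proof in \cite{Raz} has four components.
\begin{enumerate}
\item The program is made \emph{uniform}, so that all paths to a node read the same variables.
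\item Large \emph{matching width} is shown to put on every path a node that forces many variables
to be true.
\item A probabilistic argument shows that many such nodes are needed.
\item The matching width of the product of a binary tree and a path is bounded from below. This
takes two lemmas on matchings and an induction on the height of the tree, which maintains a
balance condition and compares the best prefixes for four subtrees.
\end{enumerate}
Later work shortened or generalized the first three components. Bova et al.\ \cite{BCMS} replaced
the probabilistic argument by a short count. Amarilli et al.\ \cite{ACMS} proved a bound exponential
in the pathwidth for all monotone {\sc cnf}s of bounded arity and degree. Pathwidth and matching
width are linearly related \cite{RazObl}, so a derivation of Theorem \ref{main} from that bound still
needs the fourth component. A version of the fourth component for ternary trees appears in
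\cite{RazPartial}; it keeps the induction and both matching lemmas.

Our main simplification is to replace the fourth component by the single inequality
$3^{h-d/k} \leq 1+2d$, where $h$ is the height of the tree and $d$ is the size of a balanced cut.
We also remove the first component altogether.

\subsection{Overview of the proofs}
Our graph consists of $k$ complete ternary trees of height $h$, with the $k$ copies of each leaf
joined by a path. Consider any cut that splits the leaves of the first tree as evenly as possible.
If the cut is small, then the paths make it split the leaves of \emph{every} tree almost evenly.
But each level of a ternary tree has an odd number of vertices, so there is always an imbalance, and
this imbalance triples at every level without a cut edge. Hence each tree contains almost $h$ cut
edges, and the cut has size $\Omega(kh)$ after all (Theorem \ref{graph}).

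Every path of an {\sc nrobp} has an arc at which the number of leaves of the first tree that may have
been read passes one half. We show that the two ends of this arc together force $\Omega(kh)$
variables to be true. A random satisfying assignment meets the demands of such a node with
probability $2^{-\Omega(kh)}$, so the program has $2^{\Omega(kh)}$ nodes (Theorem \ref{program}).

Several ingredients are borrowed. The formulas $\phi(G)$, the use of a tree combined with a path, the
splicing of paths at a node that forces variables, and the random choice of one end of each edge all
come from \cite{Raz}. Working with the variables that \emph{may} occur below a node, in place of
uniformity, follows \cite{BCMS}. It is known that a single complete ternary tree has logarithmic
bisection width (see \cite{FST} and \cite[Appendix A]{GKPRW}), and Lemma \ref{tree} is a convenient
form of this fact. Hrube\v{s} and Yehudayoff \cite{HY} used cuts of prescribed cardinality in
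complete binary trees to separate monotone arithmetic circuits from monotone arithmetic branching
programs. What we add is the argument for $k$ trees at once (Section \ref{secgraph}) and the use of
both ends of an arc (Lemma \ref{heavy}).

Section \ref{secprelim} fixes the terminology. Section \ref{secmain} derives the lower bound from
the two theorems just described, and Sections \ref{secprogram} and \ref{secgraph} prove them.
Section \ref{secsep} deduces the separation.

\section{Preliminaries} \label{secprelim}
We speak of \emph{nodes} and \emph{arcs} in programs, and of \emph{vertices} and \emph{edges} in graphs.
Logarithms are to base $2$.

\begin{definition}
An {\sc nrobp} is a directed acyclic multigraph with a single source (the \emph{root}) and a single
sink (the \emph{leaf}). Each arc is unlabelled or labelled by a literal, and no variable occurs twice
on a directed path. The program \emph{accepts} an assignment if the assignment satisfies all the
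labels of some root-leaf path. It \emph{computes} a formula if it accepts exactly the satisfying
assignments of that formula.
\end{definition}

{\bf Remark.} This is the model of \cite{Raz}. A program in the traditional form, with test nodes,
guessing nodes and two sinks, takes this form when we move the tests onto the arcs and delete the
nodes that cannot reach the accepting sink. Our bounds therefore apply to it as well.

For a graph $G$ with no isolated vertices, let
$\phi(G)=\bigwedge_{\{u,v\} \in E(G)} (u \vee v)$. Its variables are the vertices of $G$, and its
primal graph is $G$. An assignment satisfies $\phi(G)$ exactly when the true vertices form a
\emph{vertex cover}, that is, a set meeting every edge.

Given $X \subseteq V(G)$, a \emph{cut edge} is an edge with exactly one end in $X$. We write
$\cut(X)$ for the number of cut edges.

A \emph{tree decomposition} of $G$ is a tree of subsets of $V(G)$, called \emph{bags}, such that
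each edge lies inside some bag and the bags containing any given vertex form a non-empty subtree.
The \emph{treewidth} of $G$ is the least $k$ for which $G$ has a tree decomposition whose bags have at
most $k+1$ vertices.

\section{The parameterized lower bound} \label{secmain}
We prove Theorem 1 of \cite{Raz}, which is stated there for $k \geq 3$. We make no attempt to
optimize the constant.

\begin{theorem} \label{main}
Let $c=1408$. For every $k \geq 1$ there are infinitely many graphs $G$ of treewidth at most $k$ such
that every {\sc nrobp} computing $\phi(G)$ has at least $n^{k/c}$ nodes and at least $n^{k/c}$ arcs,
where $n=|V(G)|$.
\end{theorem}

\begin{definition}
Let $T$ be the complete ternary tree of height $h$, which has $3^j$ vertices at depth $j$ for
$0 \leq j \leq h$. The graph $G_{k,h}$ consists of disjoint copies $T_1, \dots, T_k$ of $T$ together
with a path $\ell_1, \dots, \ell_k$ for each leaf $\ell$ of $T$. Here $t_i$ denotes the copy in $T_i$ of a
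vertex $t$ of $T$.
\end{definition}

Theorem \ref{main} follows from one statement about programs and one about these graphs.

\begin{theorem} \label{program}
Let $G$ be a bipartite graph with all degrees between $1$ and $4$. Let $L \subseteq V(G)$, let $m$ be
an integer with $1 \leq m \leq |L|$, and let $w \geq 8$. Suppose that $\cut(X) \geq w$ whenever
$X \subseteq V(G)$ and $|X \cap L|=m$. Then every {\sc nrobp} computing $\phi(G)$ has at least
$2^{w/352}$ nodes other than the root.
\end{theorem}

\begin{theorem} \label{graph}
Let $k \geq 1$ and $h \geq \max\{k,16\}$. Then $G_{k,h}$ is bipartite, has all degrees between $1$ and
$4$, and has treewidth at most $k$. Moreover, $\cut(X) \geq kh/2$ for every set $X$ of vertices that
contains exactly $(3^h+1)/2$ leaves of $T_1$.
\end{theorem}

{\bf Proof of Theorem \ref{main}.}
Take the graphs $G_{k,h}$ with $h \geq \max\{k,16\}$. They have
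$n \leq \frac{3}{2}h \cdot 3^h \leq 4^h$ vertices. By Theorem \ref{graph}, we can apply
Theorem \ref{program} with $L$ the set of leaves of $T_1$, $m=(3^h+1)/2$ and $w=kh/2$. This gives at
least $2^{kh/704} \geq n^{k/1408}$ nodes other than the root, and each of them has an incoming arc.
$\blacksquare$

\section{Proof of Theorem \ref{program}} \label{secprogram}
Fix an {\sc nrobp} computing $\phi(G)$. For each node $a$, define two sets of vertices of $G$:
\begin{itemize}
\item $R(a)$ consists of the variables that occur on \emph{some} path from the root to $a$;
\item $F(a)$ consists of the variables that occur positively on \emph{every} root-leaf path through $a$.
\end{itemize}
By the read-once property, no variable of $R(a)$ occurs on a path starting at $a$.
Call $a$ \emph{heavy} if $|F(a)| \geq w/16$. The root is not heavy, since every variable is false in
some satisfying assignment.

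\begin{lemma} \label{heavy}
Every root-leaf path contains a heavy node.
\end{lemma}

{\bf Proof.}
Along the path, the set $R$ can only grow. It is empty at the root, and it equals $V(G)$ at the leaf
because $\phi(G)$ depends on all its variables. So the path has an arc $e$ from a node $a$ to a node
$b$ with $|R(a) \cap L|<m \leq |R(b) \cap L|$. Choose $X$ with $R(a) \subseteq X \subseteq R(b)$ and
$|X \cap L|=m$.

Let $\{u,v\}$ be an edge with $u \in X$ and $v \notin X$. We claim that $u \in F(a)$, or $v \in F(b)$,
or $e$ is labelled by $u$ or $v$. Suppose not. As $u \notin F(a)$, some path $P$ from the root to $a$
has no positive occurrence of $u$. It has no occurrence of $v$, because $v \notin R(a)$. As
$v \notin F(b)$, some path $Q$ from $b$ to the leaf has no positive occurrence of $v$. It has no
occurrence of $u$, because $u \in R(b)$. Then the root-leaf path formed by $P$, $e$ and $Q$ accepts an
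assignment in which both $u$ and $v$ are false, a contradiction.

Thus $F(a) \cup F(b)$, together with at most one more vertex, meets all the cut edges of $X$. The
degrees are at most $4$, so $|F(a)|+|F(b)| \geq w/4-1 \geq w/8$. Hence $a$ or $b$ is heavy.
$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{program}.}
Let each edge of $G$ choose one of its two ends, uniformly and independently, and let $C$ be the set of
chosen vertices. Then $C$ is a vertex cover, so some root-leaf path accepts the assignment that makes
exactly the vertices of $C$ true. By Lemma \ref{heavy}, there is therefore always a heavy node $a$ with
$F(a) \subseteq C$.

Now fix a heavy node $a$. At least $w/32$ vertices of $F(a)$ lie on one side of the bipartition. No two
of them share an edge, so they belong to $C$ independently, each with probability at most $15/16$. Since
$(15/16)^{11}<1/2$,
\[
\Pr[F(a) \subseteq C] \leq (15/16)^{w/32} \leq 2^{-w/352}.
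\]
By the union bound, there are at least $2^{w/352}$ heavy nodes. $\blacksquare$

\section{Proof of Theorem \ref{graph}} \label{secgraph}
Given a set $X$, assign the sign $+1$ to the vertices in $X$ and $-1$ to all others. The
\emph{imbalance} of a set of vertices is the absolute value of the sum of its signs.

\begin{lemma} \label{tree}
If a set $X \subseteq V(T)$ has $q$ cut edges in $T$, then the set of leaves of $T$ has imbalance at
least $3^{h-q}$.
\end{lemma}

{\bf Proof.}
Let $s_j$ be the imbalance of the set of vertices at depth $j$. There are $3^j$ of them, so $s_j$ is
odd, and in particular $s_j \geq 1$. Let $q_j$ be the number of cut edges between depths $j-1$ and $j$.
Giving each vertex at depth $j$ the sign of its parent would change $q_j$ signs and produce imbalance
$3s_{j-1}$. Hence
\[
3s_{j-1} \leq s_j+2q_j \leq (1+2q_j)s_j \leq 3^{q_j}s_j .
\]
Multiplying over $j=1, \dots, h$ and using $s_0=1$ gives $3^h \leq 3^q s_h$. $\blacksquare$

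\medskip
{\bf Proof of Theorem \ref{graph}.}
Let $X$ be as in the statement, so that the leaves of $T_1$ have imbalance $1$, and put $d=\cut(X)$.
Some tree $T_i$ contains at most $d/k$ cut edges. The leaves $\ell_1$ and $\ell_i$ have the same sign
unless the path $\ell_1, \dots, \ell_k$ contains a cut edge, and this happens for at most $d$ choices of
$\ell$. So the leaves of $T_i$ have imbalance at most $1+2d$. Lemma \ref{tree}, applied to $T_i$, yields
\[
3^{h-d/k} \leq 1+2d .
\]
If $d<kh/2$, it follows that $3^{h/2}<1+kh \leq 1+h^2$, which is false for $h \geq 16$. Thus
$d \geq kh/2$.

The other properties are routine. Every vertex has between $1$ and $4$ neighbours, and the parity of
$i+\mathrm{depth}(t)$ gives a proper 2-colouring of the vertices $t_i$. For the tree decomposition, start
from $T$ and give each vertex $t$ the bag $\{t_1, \dots, t_k\}$. These bags cover the paths on the leaves.
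Then subdivide each edge from a parent $t$ to a child $t'$ by the $k$ bags
\[
\{t'_1, \dots, t'_i,\ t_i, \dots, t_k\}, \qquad i=1, \dots, k,
\]
in this order. The $i$-th of them covers the edge $\{t_i,t'_i\}$. On each subdivided edge at a vertex $t$
of $T$, the bags containing $t_i$ form a segment adjacent to the bag of $t$, so the bags containing $t_i$
form a subtree. All bags have at most $k+1$ vertices. $\blacksquare$

\section{Separation between {\sc robp} and decision-{\sc dnnf}} \label{secsep}
The case $k=h$ recovers the separation of \cite{Raz}. We need one fact about decision-{\sc dnnf}s, due to
Oztok and Darwiche \cite{OD} and used for the same purpose in \cite{Raz}: a {\sc cnf} with $n$ variables
and primal treewidth $t$ has a decision-{\sc dnnf} of size $O(2^t n)$.

\begin{theorem}
For $h \geq 16$, let $n$ be the number of variables of $\phi(G_{h,h})$. This formula has a
decision-{\sc dnnf} of size $O(n^2)$, while every {\sc nrobp} computing it, and hence every {\sc robp}, has
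at least $n^{(\log n)/2816}$ nodes.
\end{theorem}

{\bf Proof.}
We have $3^h \leq n \leq 4^h$. The treewidth is at most $h$ and $2^h \leq n$, which gives the upper bound.
The proof of Theorem \ref{main} gives the lower bound $n^{h/1408}$, and $h \geq (\log n)/2$.
$\blacksquare$

\begin{thebibliography}{99}
\bibitem{ACMS}
A.~Amarilli, F.~Capelli, M.~Monet, and P.~Senellart.
Connecting knowledge compilation classes and width parameters.
arXiv:1811.02944, 2018.

\bibitem{Beame}
P.~Beame, J.~Li, S.~Roy, and D.~Suciu.
Lower bounds for exact model counting and applications in probabilistic databases.
In \emph{UAI}, 2013.

\bibitem{BCMS}
S.~Bova, F.~Capelli, S.~Mengel, and F.~Slivovsky.
A strongly exponential separation of DNNFs from CNF formulas.
arXiv:1411.1995, 2014.

\bibitem{FST}
C.~G. Fernandes, T.~J. Schmidt, and A.~Taraz.
On minimum bisection and related cut problems in trees and tree-like graphs.
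arXiv:1708.06411, 2017.

\bibitem{FPV}
A.~Ferrara, G.~Pan, and M.~Y. Vardi.
Treewidth in verification: Local vs.\ global.
In \emph{LPAR}, pages 489--503, 2005.

\bibitem{GKPRW}
D.~Gerbner, B.~Keszegh, D.~P\'alv\"olgyi, G.~Rote, and G.~Wiener.
Search for the end of a path in the $d$-dimensional grid and in other graphs.
arXiv:1211.3000, 2012.

\bibitem{HY}
P.~Hrube\v{s} and A.~Yehudayoff.
On isoperimetric profiles and computational complexity.
In \emph{ICALP}, LIPIcs 55, pages 89:1--89:12, 2016.

\bibitem{OD}
U.~Oztok and A.~Darwiche.
On compiling CNF into decision-DNNF.
In \emph{CP}, 2014.

\bibitem{RazIPEC}
I.~Razgon.
No small nondeterministic read-once branching programs for CNFs of bounded treewidth.
In \emph{IPEC}, LNCS 8894, pages 319--331, 2014.

\bibitem{Raz}
I.~Razgon.
On the read-once property of branching programs and CNFs of bounded treewidth.
\emph{Algorithmica}, 75(2):277--294, 2016. arXiv:1411.0264.

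\bibitem{RazObl}
I.~Razgon.
On oblivious branching programs with bounded repetition that cannot efficiently compute CNFs of bounded
treewidth.
arXiv:1510.02951, 2015.

\bibitem{RazPartial}
I.~Razgon.
Partial matching width and its application to lower bounds for branching programs.
arXiv:1709.08890, 2017.
\end{thebibliography}
\end{document}
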